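\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\ov}{\overline}
\newcommand{\image}{\operatorname{image}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{propinfinite}{Proposition~\ref{prop:infinite}}
\newtheorem*{thmrange}{Theorem~\ref{thm:range}}
\newtheorem*{thmmono}{Theorem~\ref{thm:mono}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Homology and Derived $p$-Series of Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran and Harvey gave a condition on mod $p$ homology under which a homomorphism from a finitely generated group $A$ to a finitely presented group $B$ is an isomorphism modulo a given term of the derived $p$-series. We prove that their condition is also necessary, and that it is sufficient for arbitrary $B$ as soon as $H_1(A;\Z_p)$ is finite. Beyond the first term of the series, sufficiency fails for every group $A$ with infinite $H_1(A;\Z_p)$. More generally, we formulate Dwyer's condition for a verbal subgroup and determine all verbal subgroups and all groups for which the resulting theorem is true. We also characterize the groups for which its monomorphism version is true.
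\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A 1965 theorem of J. Stallings says that the first two homology groups control the effect of a homomorphism on lower central quotients \cite{St}. Ten years later W. Dwyer turned this into an equivalence, one quotient at a time \cite{Dw}. Neither theorem places any restriction on the groups. T. Cochran and S. Harvey found a counterpart for the derived $p$-series \cite{CH}. It differs from Dwyer's theorem in two respects: it is a one-way implication, and it has finiteness hypotheses. Here we prove the converse and find exactly how much finiteness is needed. We then do the same for verbal subgroups in general.

Let $p$ be a prime and $\Z_p=\Z/p\Z$. \textbf{All homology has $\Z_p$ coefficients unless others are shown.} For a normal subgroup $N$ of $G$ put $G\#N=[G,N]N^p$. The \textbf{$p$-lower central series} and the \textbf{derived $p$-series} are
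$$
G_{p,1}=G,\quad G_{p,k+1}=G\#G_{p,k};\qquad G^{(0)}=G,\quad G^{(n+1)}=G^{(n)}\#G^{(n)}.
$$
Cochran and Harvey filter the second homology by the subspaces
$$
\Phi^{(m)}(B)=\image\big(H_2(B^{(m)})\to H_2(B)\big),
$$
and their main result is the following.

\begin{thm}[{\cite[Theorem 4.2]{CH}}]\label{thm:CH}
Suppose that $A$ is finitely generated, $B$ is finitely presented, and $\phi:A\to B$ maps $H_2(A)$ onto $H_2(B)/\Phi^{(m)}(B)$. If $\phi$ is bijective (respectively injective) on $H_1$, then $A/A^{(n)}\to B/B^{(n)}$ is bijective (respectively injective) for $n\le m+1$.
\end{thm}

The same finiteness hypotheses appear in their later treatment \cite[Section 4]{CH2}. Our first result removes the one on $B$, weakens the one on $A$, and strengthens both conclusions.

\begin{thmmain}
Let $\phi:A\to B$ be a homomorphism and $m\geq0$. Assume either that $H_1(A)$ is finite, or that $B$ is obtained from $A$ by adjoining finitely many generators and relations. The following are equivalent.
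\begin{enumerate}
\item $\phi$ is bijective on $H_1$ and maps $H_2(A)$ onto $H_2(B)/\Phi^{(m)}(B)$.
\item $\phi$ induces an isomorphism $A/A^{(m+1)}\to B/B^{(m+1)}$.
\item $\phi$ is bijective on $H_1$ and on $H_2/\Phi^{(m)}$.
\end{enumerate}
If ``bijective'' is weakened to ``injective'' in \textup{(1)}, then $A/A^{(n)}\to B/B^{(n)}$ has a left inverse for all $n\le m+1$.
\end{thmmain}

One would like to drop finiteness altogether, as in the theorems of Stallings and Dwyer. This is impossible. If $B$ is to be arbitrary and $m\ge1$, not one further group $A$ can be admitted.

\begin{propinfinite}
For every group $G$ with $H_1(G)$ infinite there are integral homology equivalences $G\to G'\to G$ such that, modulo the $n$-th term of the derived $p$-series for any $n\geq 2$, the first is not surjective and the second is not injective.
\end{propinfinite}

For arbitrary $A$ and $B$, statement (2) is equivalent to (1) together with a relative finiteness condition. Under that condition, the amount by which (1) fails counts the generators and relations that must be added to $A/A^{(m+1)}$ to obtain $B/B^{(m+1)}$. See Theorem~\ref{thm:count}.

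These results are part of a classification. Let $V$ be a set of words, $V(G)$ the corresponding \textbf{verbal subgroup} of $G$, and $\V$ the variety of groups with $V(G)=1$. We assume throughout that $\Z_p\in\V$, which means that $V(G)\subset G^{(1)}$ for all $G$. Write $\ov G=G/V(G)$, and $\ov\phi:\ov A\to\ov B$ for the map induced by $\phi$. Let $\Phi_V(B)\subset H_2(B)$ consist of the classes that are represented in Hopf's formula by laws of $\V$ (Definition~\ref{defn:filtration}). We call $\phi$ \textbf{$V$-connected} if it is bijective on $H_1$ and maps $H_2(A)$ onto $H_2(B)/\Phi_V(B)$. If ``bijective'' is replaced by ``injective'' we say \textbf{weakly $V$-connected}. For $V(G)=G_{p,m+1}$ this is the mod $p$ form of Dwyer's condition, and for $V(G)=G^{(m+1)}$ it is the condition of Cochran and Harvey. A \textbf{$p$-variety} is a variety whose exponent is a power of $p$.

\begin{thmrange}
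For any $V$ and any group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\ov\phi$ is an isomorphism for every $V$-connected $\phi$ with domain or target $G$.
\item[(b)] $\ov\phi$ is surjective for every homology equivalence $\phi$ with domain $G$.
\item[(c)] $\ov\phi$ is injective for every homology equivalence $\phi$ with target $G$.
\item[(d)] Either $\V$ is a nilpotent $p$-variety, or $\V$ is a solvable $p$-variety and $H_1(G)$ is finite.
\end{enumerate}
Moreover, $\ov\phi$ is an isomorphism for every $V$-connected $\phi$ between finitely generated groups if and only if $\V$ is a locally finite $p$-variety. The same is true with ``finitely presented'' in place of ``finitely generated''.
\end{thmrange}

Thus the two classical series are characterized homologically. The theorem of Stallings and Dwyer holds for all groups exactly when $V$ contains a term of the $p$-lower central series. It holds for all groups with finite $H_1$ exactly when $V$ contains a term of the derived $p$-series. For finitely generated groups one can go further. By E. Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2}, the locally finite groups of exponent dividing $p^e$ form a variety, and for $p\ge5$ it is not solvable \cite{Ra}.

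The monomorphism half of Theorem~\ref{thm:CH} has a larger range. It holds whenever $A/A^{(m+1)}$ is residually nilpotent (Theorem~\ref{thm:nilpotent}). Its exact range involves A. Bousfield's \textbf{local} (that is, $H\Z_p$-local) groups. These form the smallest class that contains the trivial group and is closed under inverse limits and under central extensions by $\Z_p$-vector spaces \cite[Theorem 3.10]{B}.

\begin{thmmono}
For any $V$ and any group $A$, the map $\ov\phi$ is injective for every weakly $V$-connected $\phi:A\to B$ if and only if $\ov A$ embeds in a local group that belongs to $\V$.
\end{thmmono}

This criterion is less explicit than that of Theorem~\ref{thm:range}. Examples~\ref{ex:yes} and~\ref{ex:no} show that it cannot be replaced by a condition on the length of the transfinite lower central series.

The proof of Theorem~\ref{thm:CH} in \cite{CH} estimates ranks in finitely generated chain complexes. We use instead the homology of varieties developed by U. Stammbach \cite{Sb} and C. Leedham-Green \cite{LG}, which is the closest earlier work after \cite{CH}. The link is that $H_2(B)/\Phi^{(m)}(B)$ depends only on $B/B^{(m+1)}$, and is the second homology of that group relative to its variety. Section~\ref{sec:top} contains applications to cobordisms of $3$-manifolds and of links.

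\section{Basics}\label{sec:basics}

The facts in this section are standard. Homomorphisms map $V(G)$ into the corresponding subgroup of the target, epimorphisms map it onto that subgroup, and $V$ commutes with direct limits. The variety $\V$ is a nilpotent $p$-variety if and only if there is a $k$ with $G_{p,k}\subset V(G)$ for all $G$. It is a solvable $p$-variety if and only if there is an $n$ with $G^{(n)}\subset V(G)$ for all $G$. Our commutators are $[a,b]=aba^{-1}b^{-1}$. A homomorphism is \textbf{$2$-connected} if it is bijective on $H_1$ and surjective on $H_2$.

For a normal subgroup $N$ of $G$ there is a natural exact sequence \cite[Theorem 2.1]{St}
\begin{equation}\label{eq:five}
H_2(G)\to H_2(G/N)\overset{\partial}{\to} N/(G\#N)\to H_1(G)\to H_1(G/N)\to0 .
\end{equation}
If $B=F/R$ with $F$ free, then $\partial$ identifies $H_2(B)$ with $(R\cap F^{(1)})/(F\#R)$. This is Hopf's formula.

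\begin{lem}\label{lem:finite}
If $H_1(G)$ is finite, then $G/G^{(n)}$ is a finite $p$-group for every $n$. In particular, solvable $p$-varieties are locally finite.
\end{lem}

\begin{proof}
Suppose $\Gamma=G/G^{(n)}$ is a finite $p$-group. By Shapiro's lemma, $G^{(n)}/G^{(n+1)}\cong H_1(G;\Z_p\Gamma)$. The module $\Z_p\Gamma$ has a filtration with $|\Gamma|$ trivial one-dimensional quotients. So this homology group has dimension at most $|\Gamma|\dim H_1(G)$.
\end{proof}

\begin{lem}\label{lem:nakayama}
Let $G$ be a locally finite $p$-group.
\begin{enumerate}
\item If $G$ is generated by a subgroup $H$ and finitely many further elements, and $G=HG^{(1)}$, then $G=H$.
\item If $N$ is the normal closure of a finite subset of $G$, then the least number of normal generators of $N$ is $\dim N/(G\#N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the further generators as $g_i=h_iw_i$ with $h_i\in H$ and $w_i\in G^{(1)}$. There is a finite subgroup $H_0\subset H$ containing the $h_i$ such that all $w_i$ lie in $G_0^{(1)}$, where $G_0=\langle H_0,g_1,g_2,\dots\rangle$. Then $G_0=H_0G_0^{(1)}$. Since $G_0^{(1)}$ is the Frattini subgroup of the finite $p$-group $G_0$, we get $G_0=H_0$.

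(2) Normal generators span $N/(G\#N)$. For the other inequality, factor out the normal closure of lifts of a basis. We may then assume $N=G\#N$, and must show $N=1$. Each of finitely many normal generators $n_i$ is a product of elements $[g,n]^{\pm1}$ and $n^p$, where each $n$ is a product of conjugates of the $n_j^{\pm1}$. The elements occurring in these expressions generate a finite $p$-group $G_0$. The normal closure $N_0$ of the $n_i$ in $G_0$ satisfies $N_0=G_0\#N_0$, so $N_0=1$.
\end{proof}

\section{Dwyer's Filtration for a Verbal Subgroup}\label{sec:verbal}

All groups in this section are arbitrary.

\begin{defn}\label{defn:filtration}
Write $B=F/R$ with $F$ free. Let $\Phi_V(B)\subset H_2(B)$ be the subspace that corresponds under Hopf's formula to the image of $R\cap V(F)$.
\end{defn}

\begin{lem}\label{lem:natural}
The subspace $\Phi_V(B)$ is independent of the presentation and is functorial in $B$. If $B=G/N$, then $\partial\Phi_V(B)$ is the image of $N\cap V(G)$ in $N/(G\#N)$.
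\end{lem}

\begin{proof}
Any homomorphism $f:F/R\to G/N$ lifts to a map $F\to G$, which sends $R\cap V(F)$ into $N\cap V(G)$. By naturality of \eqref{eq:five}, $\partial f_*$ carries the subspace defined by $F/R$ into the image of $N\cap V(G)$. Taking $G$ free gives the first two claims. For the last, choose the presentation so that $F\to G$ is onto. An element of $N\cap V(G)$ then lifts to $V(F)$, and the lift necessarily lies in $R$.
\end{proof}

It follows that $V$-connected maps are closed under composition. The next lemma recovers the known filtrations. For the integral lower central series, the computation in (2) appears in \cite{MO}.

\begin{lem}\label{lem:examples}
Let $W$ be any set of words.
\begin{enumerate}
\item If $V(G)=W(G)\#W(G)$, then $\Phi_V(B)=\image\big(H_2(W(B))\to H_2(B)\big)$.
\item If $V(G)=G\#W(G)$, then $\Phi_V(B)=\ker\big(H_2(B)\to H_2(B/W(B))\big)$.
\end{enumerate}
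In particular $\Phi_V=\Phi^{(m)}$ when $V(G)=G^{(m+1)}$.
\end{lem}

\begin{proof}
Let $B=F/R$, $D=F\#R$ and $U=W(F)R$. Then $U$ is free, $W(B)=U/R$ and $B/W(B)=F/U$. Since $D\subset R$, we have $\Phi_V(B)=(R\cap V(F)D)/D$. By Hopf's formula, the image in (1) is $(R\cap U^{(1)}D)/D$ and the kernel in (2) is $(R\cap (F\#U))/D$. Now $R/D$ is central in $F/D$ and has exponent dividing $p$. Hence $U^{(1)}D=W(F)^{(1)}D$ and $F\#U=(F\#W(F))D$.
\end{proof}

Cochran and Harvey remark that the kernel of $H_2(B)\to H_2(B/B^{(m)})$ is the wrong filtration for the derived $p$-series. By (2), it is the filtration belonging to the subgroup $G\#G^{(m)}$. We use this in Section~\ref{sec:top}.

The remaining two results of this section are in substance Stammbach's five-term sequence and his form of Stallings' theorem in a variety \cite{Sb}. We prove them in the form needed here, in which the groups need not belong to $\V$.

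\begin{prop}\label{prop:sequence}
\begin{enumerate}
\item For every $B$, the projection $B\to\ov B$ is bijective on $H_1$ and on $H_2/\Phi_V$.
\item If $\phi:A\to B$ is such that $\ov\phi$ is onto, with kernel $K$, then there is an exact sequence
$$
H_2(A)\to H_2(B)/\Phi_V(B)\to K/(\ov A\#K)\to H_1(A)\to H_1(B)\to 0 .
$$
\end{enumerate}
\end{prop}

\begin{proof}
First suppose that $\phi$ itself is onto, with kernel $N$. Then $K=N/(N\cap V(A))$, so $K/(\ov A\#K)$ is the quotient of $N/(A\#N)$ by the image of $N\cap V(A)$. By Lemma~\ref{lem:natural} this image is $\partial\Phi_V(B)$. So (2) in this case follows from \eqref{eq:five}, and the sequence is natural.

In (1), the claim about $H_1$ holds because $V(B)\subset B^{(1)}$. Choose an epimorphism $F\to B$ with $F$ free. The maps $F\to B$ and $F\to\ov B$ give rise to the same subgroup $K$ of $\ov F$. By the case just proved, $H_2(B)/\Phi_V(B)$ and $H_2(\ov B)/\Phi_V(\ov B)$ are compatibly identified with the kernel of $K/(\ov F\#K)\to H_1(F)$. This proves (1). The general case of (2) follows from (1) and the case of the epimorphism $A\to\ov B$.
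\end{proof}

We pass from weakly $V$-connected to $V$-connected maps by the device that \cite{CH} credits to K. Orr. Given $\phi:A\to B$, let $F$ be free on a basis of $\coker H_1(\phi)$, and extend $\phi$ to $\psi:A*F\to B$ by sending the generators to lifts of that basis. We call $\psi$ a \textbf{free extension} of $\phi$. It is onto on $H_1$, and it has the same kernel on $H_1$ and the same image on $H_2$ as $\phi$. So $\psi$ is $V$-connected if and only if $\phi$ is weakly $V$-connected.

\begin{thm}\label{thm:nilpotent}
If $\phi:A\to B$ is $V$-connected (respectively weakly $V$-connected), then for every $k\ge2$ the map
$$
A/V(A)A_{p,k}\to B/V(B)B_{p,k}
$$
is an isomorphism (respectively has a left inverse). In either case $\ker\ov\phi\subset\bigcap_k\ov A_{p,k}$.
\end{thm}

\begin{proof}
Enlarging $V$ enlarges $\Phi_V$, so we may assume $G_{p,k}\subset V(G)$ for all $G$. Suppose $\phi$ is $V$-connected. The image of $\ov\phi$ maps onto $H_1(\ov B)$. It therefore maps onto the abelianization of $\ov B$, which has $p$-power exponent. Since $\ov B$ is nilpotent, $\ov\phi$ is onto. Its kernel satisfies $K=\ov A\#K$ by Proposition~\ref{prop:sequence}, so $K\subset\ov A_{p,k}=1$. In the weak case, apply this to a free extension and use the retraction $A*F\to A$.
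\end{proof}

\section{The Derived $p$-Series Theorem and its Converse}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\phi:A\to B$ be a homomorphism and $m\geq0$. Assume either that $H_1(A)$ is finite, or that $B$ is obtained from $A$ by adjoining finitely many generators and relations. The following are equivalent.
\begin{enumerate}
\item $\phi$ is bijective on $H_1$ and maps $H_2(A)$ onto $H_2(B)/\Phi^{(m)}(B)$.
\item $\phi$ induces an isomorphism $A/A^{(m+1)}\to B/B^{(m+1)}$.
\item $\phi$ is bijective on $H_1$ and on $H_2/\Phi^{(m)}$.
\end{enumerate}
If ``bijective'' is weakened to ``injective'' in \textup{(1)}, then $A/A^{(n)}\to B/B^{(n)}$ has a left inverse for all $n\le m+1$.
\end{thm}

In the second alternative $\phi$ is the natural map. Before the proof we record a consequence and a complement. The first extends the independence criterion of \cite{CH}. The second says that $\Phi^{(m)}(B)$ cannot be enlarged for any group $B$, even if only injectivity is wanted.

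\begin{cor}\label{cor:independence}
Let $B$ be any group with $H_2(B)=\Phi^{(m)}(B)$. Let $X\subset B$ be linearly independent in $H_1(B)$, and let $F$ be free on $X$. Then $F/F^{(m+1)}$ embeds in $B/B^{(m+1)}$. If $X$ is finite it is a retract, so $B$ itself maps onto $F/F^{(m+1)}$.
\end{cor}

\begin{proof}
For finite $X$ apply Theorem~\ref{thm:main} to $F\to B$. In general each element of $F$ involves only finitely many generators.
\end{proof}

\begin{prop}\label{prop:optimal}
Let $B$ be any group and $\Psi\subset H_2(B)$ a subspace not contained in $\Phi_V(B)$. There is an epimorphism $\phi:A\to B$ with kernel of order $p$ that is bijective on $H_1$ and maps $H_2(A)$ onto $H_2(B)/\Psi$, but for which $\ov\phi$ is not injective.
\end{prop}

\begin{proof}
Choose $\xi\in H^2(B)=\operatorname{Hom}(H_2(B),\Z_p)$ vanishing on $\Phi_V(B)$ but not on $\Psi$. Let $A$ be the central extension with class $\xi$. In \eqref{eq:five} we have $\partial=\pm\xi\neq0$. So $\phi$ is bijective on $H_1$, and the image of $H_2(A)$ is the hyperplane $\ker\xi$. This maps onto $H_2(B)/\Psi$ but not onto $H_2(B)/\Phi_V(B)$. By Proposition~\ref{prop:sequence}, $\ker\ov\phi\ne1$.
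\end{proof}

We deduce Theorem~\ref{thm:main} from a statement about arbitrary groups.

\begin{defn}\label{defn:finitetype}
A homomorphism $\phi:A\to B$ has \textbf{finite type} (modulo $V$) if it extends to a map $\theta:A*F'\to B$, with $F'$ free of finite rank, such that $\ov\theta$ is onto and $\ker\ov\theta$ is the normal closure of a finite set.
\end{defn}

This holds if $B$ is obtained from $A$ by adjoining finitely many generators and relations. It also holds if $\V$ is locally finite and $\ov A$ and $\ov B$ are finite, since then $\ov{A*F'}$ is finite.

\begin{thm}\label{thm:count}
Let $\V$ be a locally finite $p$-variety and $\phi:A\to B$ any homomorphism.
\begin{enumerate}
\item $\ov\phi$ is an isomorphism if and only if $\phi$ is $V$-connected and has finite type.
\item Suppose $\phi$ has finite type, and let $\psi:A*F\to B$ be a free extension. Then $\ov\psi$ is onto. The least number of normal generators of its kernel is finite and equals
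$$
\dim\ker H_1(\phi)+\dim\coker\big(H_2(A)\to H_2(B)/\Phi_V(B)\big).
$$
In particular, $\phi$ is weakly $V$-connected if and only if $\ov\psi:\ov{A*F}\to\ov B$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Let $\theta$ be as in Definition~\ref{defn:finitetype}. The group $\ov B$ is generated by the image of $A$ and finitely many other elements. Hence $F$ has a finite basis $y_1,\dots,y_s$, and $\ov\psi$ is onto by Lemma~\ref{lem:nakayama}(1).

Put $X=\ov{A*F'}$, $Y=\ov{A*F}$ and $K=\ker\ov\psi$. Since $\ov\theta$ and $\ov\psi$ are onto, there are maps $\alpha:X\to Y$ and $\beta:Y\to X$, compatible with the maps from $A$, such that $\ov\psi\alpha=\ov\theta$ and $\ov\theta\beta=\ov\psi$. Let $K_0\subset K$ be the normal closure of $\alpha(\ker\ov\theta)$ and the elements $y_j^{-1}\alpha\beta(y_j)$. It is the normal closure of a finite set. The maps $\alpha\beta$ and the identity agree modulo $K_0$ on generators of $Y$, and so on all of $Y$. If $y\in K$, then $\beta(y)\in\ker\ov\theta$, so $\alpha\beta(y)\in K_0$ and $y\in K_0$. Thus $K=K_0$.

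By Lemma~\ref{lem:nakayama}(2), the least number of normal generators of $K$ is $\dim K/(Y\#K)$. Proposition~\ref{prop:sequence}(2), applied to $\psi$, shows that this is the stated number.

For (1), suppose $\phi$ is $V$-connected and has finite type. Then $F=1$, and $\ov\phi$ is an isomorphism by (2). Conversely, if $\ov\phi$ is an isomorphism then $\phi$ has finite type with $F'=1$, and it is $V$-connected by Proposition~\ref{prop:sequence}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V(G)=G^{(m+1)}$. Then $\V$ is locally finite by Lemma~\ref{lem:finite}, and $\Phi_V=\Phi^{(m)}$ by Lemma~\ref{lem:examples}. The implication (2)$\Rightarrow$(3) is Proposition~\ref{prop:sequence}(1), and (3)$\Rightarrow$(1) is trivial. Neither uses any finiteness.

Assume (1). If $H_1(A)$ is finite then so is $H_1(B)$, and $\ov A$ and $\ov B$ are finite by Lemma~\ref{lem:finite}. So under either assumption $\phi$ has finite type, and Theorem~\ref{thm:count}(1) gives (2).

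Finally let $\phi$ be weakly $V$-connected. It suffices to find a left inverse of $\ov\phi$, since it will descend to the quotients with $n\le m+1$. If $H_1(A)$ is finite, then $\ov A$ is a finite $p$-group, so $A_{p,k}\subset V(A)$ for some $k\ge 2$. Theorem~\ref{thm:nilpotent} now provides the left inverse $\ov B\to B/V(B)B_{p,k}\to\ov A$. Under the other assumption $\ov B\cong\ov{A*F}$ by Theorem~\ref{thm:count}(2), and this group retracts onto $\ov A$.
\end{proof}

\section{The Range of the Isomorphism Theorem}\label{sec:range}

\begin{thm}\label{thm:range}
For any $V$ and any group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\ov\phi$ is an isomorphism for every $V$-connected $\phi$ with domain or target $G$.
\item[(b)] $\ov\phi$ is surjective for every homology equivalence $\phi$ with domain $G$.
\item[(c)] $\ov\phi$ is injective for every homology equivalence $\phi$ with target $G$.
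\item[(d)] Either $\V$ is a nilpotent $p$-variety, or $\V$ is a solvable $p$-variety and $H_1(G)$ is finite.
\end{enumerate}
Moreover, $\ov\phi$ is an isomorphism for every $V$-connected $\phi$ between finitely generated groups if and only if $\V$ is a locally finite $p$-variety. The same is true with ``finitely presented'' in place of ``finitely generated''.
\end{thm}

The proof needs three constructions of counterexamples and one lemma on varieties.

\begin{prop}\label{prop:infinite}
For every group $G$ with $H_1(G)$ infinite there are integral homology equivalences $G\to G'\to G$ such that, modulo the $n$-th term of the derived $p$-series for any $n\geq 2$, the first is not surjective and the second is not injective.
\end{prop}

\begin{proof}
We prove this modulo any $V$ such that $V(H)\subset H^{(2)}$ for all groups $H$. Choose $a_1,a_2,\ldots\in G$ linearly independent in $H_1(G)$, and let
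$$
G'=\langle\, G,x_1,x_2,\ldots\mid x_i=[a_i,x_{i+1}],\ i\ge1\,\rangle .
$$
This is the direct limit of the groups $G*\langle x_i\rangle$. The integral homology of $G*\langle x_i\rangle$ is that of $G$ plus the summand of the first homology generated by $x_i$, and this summand dies at the next stage. So the inclusion $\iota:G\to G'$ is an integral homology equivalence. Hence so is the retraction $\rho:G'\to G$ that kills every $x_i$.

We claim that $x_1\notin (G')^{(2)}$. Otherwise, for some $j$, the element
$$
[a_1,[a_2,\dots,[a_j,x_{j+1}]\cdots]]
$$
lies in $(G*\langle x_{j+1}\rangle)^{(2)}$. Let $\Gamma=H_1(G)$. Map $G*\langle x_{j+1}\rangle$ to $\Z_p\Gamma\rtimes\Gamma$ by projecting $G$ to $\Gamma$ and sending $x_{j+1}$ to $1\in\Z_p\Gamma$. The second derived $p$-subgroup of the target is trivial. But our element goes to $(a_1-1)\cdots(a_j-1)$, which is non-zero because the $a_i$ are independent. This proves the claim.

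Thus $x_1$ is a non-trivial element of $\ker\ov\rho$. Since $\ov\rho\,\ov\iota$ is the identity, $x_1$ is not in the image of $\ov\iota$.
\end{proof}

The next group is a mod $p$ version of the fundamental group of an infinite grope.

\begin{lem}\label{lem:grope}
There is a group $P$ with $H_i(P)=0$ for all $i>0$ such that $\ov P\ne1$ whenever $\V$ is not a solvable $p$-variety.
\end{lem}

\begin{proof}
Let $F_j$ be free of rank $3^j$. Map $F_j$ to $F_{j+1}$ by sending each generator to $[x,y]z^p$, using disjoint triples of generators $x,y,z$. These maps vanish on $H_1$, so the direct limit $P$ is acyclic.

Let $\delta_j\in F_j$ be the image of the generator of $F_0$, and let $D_j(H)$ be the verbal subgroup of a group $H$ defined by $\delta_j$. We have $\delta_{j+1}=[\delta_j,\delta_j'](\delta_j'')^p$, where the three copies of $\delta_j$ involve disjoint variables. Hence, modulo $D_{j+1}(H)$, the values of $\delta_j$ commute and have trivial $p$-th powers. By induction $H^{(j)}\subset D_j(H)$. If $\ov P=1$, then $\delta_j\in V(F_j)$ for some $j$, and so $H^{(j)}\subset V(H)$ for all $H$.
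\end{proof}

Zelmanov's theorem \cite{Z1,Z2} states that, for given $r$ and $e$, the finite $r$-generator groups of exponent dividing $p^e$ have bounded order. It is used only in the following lemma.

\begin{lem}\label{lem:burnside}
If $\V$ is not a locally finite $p$-variety, there is a finitely presented group $P$ with $H_1(P)=H_2(P)=0$ and $\ov P\neq1$.
\end{lem}

\begin{proof}
We first find a finitely generated group $Q\ne1$ in $\V$ with $Q=Q^{(1)}$. If $\V$ is not a $p$-variety, then $\ov\Z$ has a quotient of prime order different from $p$, and this serves as $Q$. Otherwise $\V$ contains an infinite finitely generated group $H$, of exponent dividing some $p^e$. The finite groups $H/H^{(n)}$ have bounded order by Zelmanov's theorem. So $H^{(n)}=H^{(n+1)}$ for some $n$, and we take $Q=H^{(n)}$, which has finite index in $H$.

Let $q_1,\dots,q_r$ generate $Q$, and let $F$ be free on $x_1,\dots,x_r$. Choose words $w_i\in F^{(1)}$ with $q_i=w_i(q_1,\dots,q_r)$. Then $P=\langle x_1,\dots,x_r\mid x_i=w_i\rangle$ maps onto $Q$, so $\ov P\ne1$. Its presentation complex is acyclic mod $p$, so $H_1(P)=H_2(P)=0$.
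\end{proof}

The following dichotomy is known from the work of L. Kov\'acs and M. Newman \cite{KN}. We include a proof.

\begin{lem}\label{lem:dichotomy}
If $\V$ is a solvable $p$-variety, then either $\V$ is nilpotent or $V(H)\subset H^{(2)}$ for all groups $H$.
\end{lem}

\begin{proof}
If the second alternative fails, $\V$ has a law $w\in F^{(1)}\setminus F^{(2)}$, where $F$ is free on $x_1,\dots,x_r$. Then $w$ gives a non-zero mod $p$ cellular $1$-cycle in the cover of the wedge of circles that corresponds to $F^{(1)}$. In other words, some Fox derivative $d=\partial w/\partial x_j$ is non-zero in
$$
\Z_p[H_1(F)]=\Z_p[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p),\qquad y_i=x_i-1 .
$$
Every non-zero element of this ring divides $(y_1\cdots y_r)^{p-1}$.

Let $H\in\V$. Regard $M=H^{(1)}/H^{(2)}$ as a module over $\Z_p[H_1(H)]$, and let $I$ be the augmentation ideal of this ring. For $g_i\in H/H^{(2)}$ and $u\in M$ we have
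$$
w(g_1,\dots,ug_j,\dots,g_r)=\big(d(g_1,\dots,g_r)\cdot u\big)\,w(g_1,\dots,g_r).
$$
Since $w$ is a law, $d(g_1,\dots,g_r)$ annihilates $M$, and hence so does $\prod_i(g_i-1)^{p-1}$. Thus $J^rM=0$, where $J$ is the ideal generated by all elements $(g-1)^{p-1}$.

We claim that $I^{p-1}\subset J$. It suffices to prove this for the corresponding ideals in the group ring of a finite subgroup of $H_1(H)$, where $I$ is nilpotent. By polarization, $(p-1)!\prod_{i=1}^{p-1}(g_i-1)$ is a signed sum of the powers $\big(\sum_{i\in S}(g_i-1)\big)^{p-1}$ over subsets $S$. Also $\sum_{i\in S}(g_i-1)\equiv\big(\prod_{i\in S}g_i\big)-1$ modulo $I^2$. So $I^{p-1}\subset J+I^p$, and iterating gives the claim. Therefore every $H\in\V$ acts nilpotently on $H^{(1)}/H^{(2)}$.

We now show that every $H\in\V$ is nilpotent, by induction on the least $n$ with $H^{(n)}=1$. By induction $N=H^{(1)}$ is nilpotent. Multiplication by powers of $p$ gives $N/[N,N]$ a finite filtration whose factors are quotients of $H^{(1)}/H^{(2)}$. So $H/[N,N]$ is nilpotent. By P. Hall's criterion \cite{Ha}, nilpotence of $N$ and of $H/[N,N]$ implies that of $H$. Applying this to the free group of $\V$ of countably infinite rank gives a uniform bound on the class.
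\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Assume (d). If $\V$ is nilpotent, (a) is Theorem~\ref{thm:nilpotent}. In the other case the domain and target of $\phi$ both have finite $H_1$. By Lemma~\ref{lem:finite}, $\phi$ has finite type, and Theorem~\ref{thm:count} gives (a). Clearly (a) implies (b) and (c).

Suppose (d) fails. If $\V$ is not a solvable $p$-variety, take $P$ from Lemma~\ref{lem:grope}. The inclusion $G\to G*P$ and the retraction $G*P\to G$ are homology equivalences. Since $\ov{G*P}$ maps onto $\ov G\times\ov P$, they violate (b) and (c) respectively. If $\V$ is a solvable $p$-variety, then it is not nilpotent and $H_1(G)$ is infinite. By Lemma~\ref{lem:dichotomy}, the proof of Proposition~\ref{prop:infinite} applies to $V$, and again (b) and (c) both fail.

If $\V$ is a locally finite $p$-variety, every map between finitely generated groups has finite type, and Theorem~\ref{thm:count} applies. If it is not, Lemma~\ref{lem:burnside} gives a $2$-connected map $P\to1$ of finitely presented groups that is not injective modulo $V$.
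\end{proof}

\section{The Range of the Monomorphism Theorem}\label{sec:mono}

By definition, a group $T$ is \textbf{local} if, for every $2$-connected map $A\to B$, each homomorphism $A\to T$ extends uniquely over $B$. We use two facts from \cite{B}. Every group $G$ has a $2$-connected map $G\to LG$ to a local group. Products of local groups, and central extensions of local groups by $\Z_p$-vector spaces, are local.

\begin{thm}\label{thm:mono}
For any $V$ and any group $A$, the map $\ov\phi$ is injective for every weakly $V$-connected $\phi:A\to B$ if and only if $\ov A$ embeds in a local group that belongs to $\V$.
\end{thm}

The proof adapts the description of localizations by equations, due to J. Levine \cite{Le} and to E. Dror Farjoun, K. Orr and S. Shelah \cite{FOS}. A \textbf{system} over $G$ is a family $S$ of equations
$$
x_i=g_iw_i,\qquad g_i\in G,\quad w_i\in(G*F)^{(1)},
$$
with one equation for each generator $x_i$ of a free group $F$ of any rank. Let $G_S$ be the quotient of $G*F$ by these relations. Attaching the corresponding $1$-cells and $2$-cells to a $K(G,1)$ does not change its mod $p$ homology, so $G\to G_S$ is $2$-connected. Consider the following conditions on a group $T$.
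\begin{enumerate}
\item[(L1)] Every system over $T$ has a solution in $T$.
\item[(L2)] The only normal subgroup $N$ of $T$ with $N=T\#N$ is trivial.
\end{enumerate}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item If $T$ satisfies \textup{(L2)} and $\phi:A\to B$ is onto on $H_1$, then a homomorphism $A\to T$ has at most one extension over $B$.
\item If $T\in\V$ satisfies \textup{(L1)} and \textup{(L2)}, and $\phi$ is weakly $V$-connected, then every homomorphism $A\to T$ extends over $B$.
\item $T$ is local if and only if it satisfies \textup{(L1)} and \textup{(L2)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ and $g$ be two extensions, and let $N$ be the normal closure of the elements $f(b)g(b)^{-1}$. The map $b\mapsto f(b)g(b)^{-1}$ induces an epimorphism $B\to N/(T\#N)$. It factors through $H_1(B)$ and vanishes on $\phi(A)$, so it is trivial. By (L2), $N=1$.

(2) A map $A\to T$ extends over $A*F$. So, passing to a free extension, we may assume that $\phi$ is $V$-connected. Take a variable $x_b$ for each $b\in B$. Since $B=\phi(A)B^{(1)}$, there is a system $S$ over $A$ in these variables whose image over $B$ is solved by $x_b=b$. Then $\phi$ factors as $A\to C\to B$, where $C=A_S$ and the second map is onto and $V$-connected. By Proposition~\ref{prop:sequence}, the kernel $K$ of $\ov C\to\ov B$ satisfies $K=\ov C\#K$.

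By (L1) the given map extends over $C$, and it factors through $\ov C$ because $T\in\V$. The normal closure $N$ of the image of $K$ in $T$ satisfies $N=T\#N$. So $N=1$, and the map factors through $\ov B$.

(3) If (L1) and (L2) hold, apply (1) and (2) with the empty set of words. In that case $V$-connected means $2$-connected, so $T$ is local. Conversely, let $T$ be local. Extending the identity over $T\to T_S$ solves $S$. If $N=T\#N$, then $T\to T/N$ is $2$-connected by \eqref{eq:five}. The identity therefore factors through it, and $N=1$.
\end{proof}

\begin{lem}\label{lem:envelope}
Every group $A$ has a $V$-connected map $\lambda:A\to T$ to a local group $T\in\V$.
\end{lem}

\begin{proof}
Put $G_0=A$ and $G_{\alpha+1}=\ov{LG_\alpha}$, and take direct limits at limit ordinals. Let $T=G_{\omega_1}$, where $\omega_1$ is the first uncountable ordinal. Then $T\in\V$. Each map $G_\alpha\to G_{\alpha+1}$ is $V$-connected by Proposition~\ref{prop:sequence}(1). Since $\Phi_V$ is functorial and homology commutes with direct limits, $A\to T$ is $V$-connected by transfinite induction.

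The group $T$ is also the direct limit of the local groups $LG_\alpha$. Any countable set of elements of $T$, together with countably many relations among them, lifts to some $LG_\alpha$.

Suppose $t\in N=T\#N$. Write $t$ as a product of elements $[u,t']^{\pm1}$ and $(t')^p$ with $t'\in N$, do the same for each $t'$, and continue. Lift the resulting countable set of elements and relations to some $LG_\alpha$. The normal closure $N'$ of the lifts of $t$ and of all the $t'$ satisfies $N'=LG_\alpha\#N'$, so it is trivial. Hence $t=1$, which proves (L2).

Any system over $T$ is the directed union of its countable subsystems $S$, each of which contains the equation of every variable occurring in it. Such an $S$ lifts to some $LG_\alpha$, and so has a solution in $T$. The solution is unique by Lemma~\ref{lem:local}(1) applied to $T\to T_S$. These solutions therefore fit together, which proves (L1).
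\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Suppose $\ov A$ embeds in a local group $T\in\V$. By Lemma~\ref{lem:local}, the embedding factors through $\ov\phi$ for every weakly $V$-connected $\phi$, so $\ov\phi$ is injective. For the converse, take $\phi$ to be the map $\lambda$ of Lemma~\ref{lem:envelope}.
\end{proof}

The same argument shows that $\ker\lambda$ is the set of all $a\in A$ that are sent into $V(B)$ by some $V$-connected map $A\to B$. In the language of \cite{CH2}, it is the stabilization of $V$ under these maps.

For $V(G)=G^{(2)}$ we now give two groups $A\in\V$ in which $\bigcap_kA_{p,k}$ is central of order $p$. The monomorphism theorem holds for the first and fails for the second.

\begin{ex}\label{ex:yes}
Let $\Gamma_j$ be elementary abelian with basis $g_1,\dots,g_j$, and let $Q_j=\Z_p\Gamma_j\rtimes\Gamma_j$. The element $z_j=\prod_i(g_i-1)^{p-1}$ of $\Z_p\Gamma_j$ is non-zero, is central in $Q_j$, and lies in $(Q_j)_{p,j}$. Choose a linear functional $\ell$ on $\prod_j\langle z_j\rangle$ with $\ell(z_j)=1$ for all $j$, and put $A=(\prod_jQ_j)/\ker\ell$. Then $A^{(2)}=1$. The group $A$ is a central extension by $\Z_p$ of a product of finite $p$-groups, so it is local. The central $\Z_p$ is generated by the common image of the $z_j$, and so equals $\bigcap_kA_{p,k}$.
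\end{ex}

The second example is a metabelian analogue, of finite exponent, of a phenomenon found by R. Mikhailov and K. Orr for integral localization \cite{MO}.

\begin{ex}\label{ex:no}
Let $\Gamma_0$ be elementary abelian with basis $g_1,g_2,\dots$, and let $\Lambda=\Z_p\Gamma_0$. This is a local ring, since its augmentation ideal is nil. Let $E$ be the direct limit of
$$
\Lambda\xrightarrow{g_1-1}\Lambda\xrightarrow{g_2-1}\Lambda\to\cdots,
$$
and let $e\neq0$ be the image of the first unit element. Then $H_*(\Gamma_0;E)=0$ and $H_0(\Gamma_0;\Lambda e)=\Z_p$. So $D_0=E/\Lambda e$ has $H_0(\Gamma_0;D_0)=0$ and $H_1(\Gamma_0;D_0)=\Z_p$. Put $\Gamma=\Gamma_0\times\Gamma_0$ and $D=D_0\otimes D_0$. By the K\"unneth theorem,
$$
H_0(\Gamma;D)=H_1(\Gamma;D)=0,\qquad H_2(\Gamma;D)=\Z_p .
$$

Write $D=P/Q$ with $P$ a free $\Z_p\Gamma$-module, and let $I$ be the augmentation ideal of $\Z_p\Gamma$. Then $Q/IQ\cong P/IP$ and $H_1(\Gamma;Q)=\Z_p$. The group $\Ext^1_{\Z_p\Gamma}(Q,\Z_p)$ is dual to $H_1(\Gamma;Q)$, so there is a non-split extension of $\Z_p\Gamma$-modules $0\to\Z_p\to M\to Q\to0$. Because it does not split, $\Z_p\subset IM$. Therefore
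$$
\phi:A=M\rtimes\Gamma\longrightarrow B=P\rtimes\Gamma
$$
is bijective on $H_1$. Both groups lie in $\V$, and $\ker\phi$ is central of order $p$.

We check that $\phi$ is $V$-connected. Since $H_1(\Gamma;P)=0$, the Lyndon--Hochschild--Serre spectral sequence shows that $H_2(B)$ is spanned by the images of $H_2(\Gamma)$ and $H_2(P)$. Since $P=Q+IP$, the space $H_2(P)$ is spanned by $H_2(Q)$, $H_2(IP)$ and the Pontryagin products $q\wedge(g-1)u$ with $q\in Q$, $g\in\Gamma$ and $u\in P$. Conjugation acts trivially on $H_2(B)$, so there
$$
q\wedge(g-1)u=(g^{-1}-1)q\wedge u .
$$
Here $(g^{-1}-1)q\in Q\cap IP$ and $u\in Q+IP$, so this class comes from $H_2(Q)+H_2(IP)$. The images of $H_2(\Gamma)$ and $H_2(Q)$ come from $H_2(A)$, because $M\to Q$ splits as a map of vector spaces. The image of $H_2(IP)$ lies in $\Phi^{(1)}(B)$, because $IP\subset B^{(1)}$.

Thus $\phi$ is $V$-connected and $\ov\phi=\phi$ is not injective. Finally, $B$ is residually a finite $p$-group, so $\bigcap_kA_{p,k}\subset\ker\phi$. Equality holds by Theorem~\ref{thm:nilpotent}.
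\end{ex}

\section{Topological Applications}\label{sec:top}

The derived $p$-series quotients of the fundamental group are invariants of $\Z_p$-homology cobordism \cite{CH}. The converse in Theorem~\ref{thm:main} identifies the equivalence relation that they detect in combination with the fundamental class. Compare \cite{CGO} for the lower central series.

\begin{defn}
Closed connected oriented $3$-manifolds $M_0$ and $M_1$ are \textbf{$(m)$-homology cobordant} if there is a compact connected oriented cobordism $W$ between them with the following property. For $j=0,1$, the map $H_1(M_j)\to H_1(W)$ is bijective, and $H_2(W)$ is spanned by the image of $H_2(M_j)$ and the classes that lift to the cover with fundamental group $\pi_1(W)^{(m)}$.
\end{defn}

\begin{prop}\label{prop:manifolds}
Let $\Gamma_j=\pi_1(M_j)/\pi_1(M_j)^{(m+1)}$. Then $M_0$ and $M_1$ are $(m)$-homology cobordant if and only if some isomorphism $\Gamma_0\to\Gamma_1$ carries the image of $[M_0]$ in $H_3(\Gamma_0;\Z)$ to the image of $[M_1]$ in $H_3(\Gamma_1;\Z)$.
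\end{prop}

\begin{proof}
For a connected complex $X$ the map $H_2(X)\to H_2(\pi_1(X))$ is onto. Its kernel is spanned by spherical classes, and these lift to every cover. So the conditions on $W$ say precisely that both maps $\pi_1(M_j)\to\pi_1(W)$ satisfy (1) of Theorem~\ref{thm:main}. If they hold, both $\Gamma_j$ are identified with $\pi_1(W)/\pi_1(W)^{(m+1)}$, and $W$ provides a homology between the fundamental classes.

Conversely, identify both groups with $\Gamma$ by the given isomorphism. The oriented bordism group $\Omega_3(K(\Gamma,1))$ is $H_3(\Gamma;\Z)$, so there is a connected cobordism $W$ over $K(\Gamma,1)$. The map $\pi_1(W)\to\Gamma$ is onto, and its kernel is finitely generated because $\Gamma$ is finite. After surgery on finitely many circles we have $\pi_1(W)=\Gamma$. Both inclusions now satisfy (2) of Theorem~\ref{thm:main}, and hence (1).
\end{proof}

Following \cite[Definition 5.1]{CH}, two links $L_0$ and $L_1$ in $S^3$ are \textbf{$(n)$-$\Z_p$-cobordant} if their corresponding components cobound disjoint connected oriented surfaces $\Sigma_i\subset S^3\times[0,1]$, with exterior $E$, such that each $\Sigma_i$ has a symplectic basis of curves whose push-offs lie in $\pi_1(E)^{(n)}$. Cochran and Harvey show that the link groups then agree modulo the $n$-th term of the derived $p$-series. Using a different verbal subgroup we obtain a larger common quotient.

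\begin{prop}\label{prop:links}
If $L_0$ and $L_1$ are $(n)$-$\Z_p$-cobordant, with groups $A_0$ and $A_1$, then
$$
A_0/(A_0\#A_0^{(n)})\cong A_1/(A_1\#A_1^{(n)}).
$$
\end{prop}

\begin{proof}
Let $B=\pi_1(E)$ and $V(G)=G\#G^{(n)}$. Then $\V$ is a solvable $p$-variety. As in \cite{CH}, the Mayer--Vietoris sequence shows that the meridians form a basis of $H_1(E)$. It also shows that $H_2(E)$ is spanned by the boundary tori of either link exterior together with the tori of normal circles over the symplectic basis curves. For a torus of the second kind, the map $\Z^2\to B/B^{(n)}$ kills the push-off, and so factors through $\Z$. Its class therefore dies in $H_2(B/B^{(n)})$, and so lies in $\Phi_V(B)$ by Lemma~\ref{lem:examples}(2). Thus both maps $A_j\to B$ are $V$-connected, and Theorem~\ref{thm:range} applies.
\end{proof}

The gain is already visible for $n=1$. The quotient $A/A^{(1)}$ records only the number of components, while $A/(A\#A^{(1)})$ distinguishes the Hopf link from the trivial link.

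\begin{thebibliography}{99}

\bibitem{B} A.~K. Bousfield. \emph{Homological localization towers for groups and $\Pi$-modules}. Mem. Amer. Math. Soc. 10, no.~186, 1977.

\bibitem{CGO} T.~Cochran, A.~Gerges and K.~Orr. Dehn surgery equivalence relations on $3$-manifolds. \emph{Math. Proc. Cambridge Philos. Soc.}, 131:97--127, 2001.

\bibitem{CH} T.~Cochran and S.~Harvey. Homology and derived $p$-series of groups. \emph{J. London Math. Soc. (2)}, 78:677--692, 2008. Numbering as in arXiv:math/0702894.

\bibitem{CH2} T.~Cochran and S.~Harvey. Homological stability of series of groups. \emph{Pacific J. Math.}, 246:31--47, 2010. arXiv:0802.2390.

\bibitem{FOS} E.~Dror Farjoun, K.~Orr and S.~Shelah. Bousfield localization as an algebraic closure of groups. \emph{Israel J. Math.}, 66:143--153, 1989.

\bibitem{Dw} W.~Dwyer. Homology, Massey products and maps between groups. \emph{J. Pure Appl. Algebra}, 6:177--190, 1975.

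\bibitem{Ha} P.~Hall. Some sufficient conditions for a group to be nilpotent. \emph{Illinois J. Math.}, 2:787--801, 1958.

\bibitem{KN} L.~G. Kov\'acs and M.~F. Newman. On non-Cross varieties of groups. \emph{J. Austral. Math. Soc.}, 12:129--144, 1971.

\bibitem{LG} C.~R. Leedham-Green. Homology in varieties of groups I, II, III. \emph{Trans. Amer. Math. Soc.}, 162:1--33, 1971.

\bibitem{Le} J.~Levine. Link concordance and algebraic closure II. \emph{Invent. Math.}, 96:571--592, 1989.

\bibitem{MO} R.~Mikhailov and K.~Orr. Group localization and two problems of Levine. arXiv:1306.6065.

\bibitem{Ra} Yu.~P. Razmyslov. On Engel Lie algebras. \emph{Algebra i Logika}, 10:33--44, 1971.

\bibitem{St} J.~Stallings. Homology and central series of groups. \emph{J. Algebra}, 2:170--181, 1965.

\bibitem{Sb} U.~Stammbach. \emph{Homology in Group Theory}. Lecture Notes in Math. 359, Springer, 1973.

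\bibitem{Z1} E.~I. Zelmanov. Solution of the restricted Burnside problem for groups of odd exponent. \emph{Math. USSR-Izv.}, 36:41--60, 1991.

\bibitem{Z2} E.~I. Zelmanov. Solution of the restricted Burnside problem for $2$-groups. \emph{Math. USSR-Sb.}, 72:543--565, 1992.

\end{thebibliography}

\end{document}
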